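\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Top}{\operatorname{top}}
\newcommand{\Local}{\mathsf{LocalGreedy}}
\newcommand{\Explore}{\mathsf{Explore}}
\newcommand{\Peel}{\mathsf{Peel}}

\title{A Short Proof of Constant-Factor Local Approximation\\for Bipartite Densest Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a vertex $v$ of a large bipartite graph lies in a dense subgraph with at most $k$ vertices per side. How much of the graph must we read to find a subgraph of comparable density? Kapralov, \L\k{a}cki, Lattanzi and Weissenberg recently showed that, for cohesive targets, $O_\epsilon(k^{4+\epsilon})$ neighbor queries suffice for a constant-factor approximation on $O_\epsilon(k^{2+\epsilon})$ vertices. They analyze a power iteration, interleaved with peeling and prefix sweeps, through an interpolation inequality for weak-$\ell_p$ norms.
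We give a simpler algorithm and a short, self-contained proof that meet all of their bounds, including the explicit constant. The algorithm explores greedily from $v$, in each round choosing the vertices with the largest discounted number of previously chosen neighbors. It then applies Charikar's greedy algorithm to the explored subgraph. The exploration is analyzed by one averaging argument and one double count.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Dense bipartite subgraphs signal communities and coordinated behavior in interaction networks. Such networks are often too large to read, so one would like to search only around a vertex of interest.

Let $G=(L\mathbin{\dot\cup}R,E)$ be a finite simple bipartite graph with maximum degree $\Delta$. We write $e(S,T)$ for the number of edges between $S\subseteq L$ and $T\subseteq R$, and we omit braces around single vertices. Following \citet{KannanVinay1999}, the \emph{density} of a pair of nonempty sets is
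\[
d(S,T):=\frac{e(S,T)}{\sqrt{|S||T|}} .
\]
In the local problem of \citet{Andersen2010}, the input is a vertex $v$ and an integer $k\ge1$. The graph is accessed by \emph{neighbor queries}, each of which reveals one requested entry of an adjacency list or reports that the list has ended. The output is compared with an unknown \emph{target} $(S,T)$ that contains $v$ and has at most $k$ vertices per side. Only the density of the output is compared, and it need not overlap the target.

Andersen's algorithm loses a factor $O(1+\log_2(\Delta/d(S,T)))$ in density. \citet{KLLW2026} removed the dependence on $\Delta$ and obtained the first constant ratio. The purpose of this paper is to simplify the proof of their theorem.

\subsection{Our results}
\label{sec:results}

We consider the same targets as they do.

\begin{definition}[Cohesive sets; \citealp{KLLW2026}]
\label{def:cohesive}
A pair $S\subseteq L$, $T\subseteq R$ with $e(S,T)>0$ is \emph{cohesive} if each vertex of $S$ has at least $e(S,T)/(2|S|)$ neighbors in $T$, and each vertex of $T$ has at least $e(S,T)/(2|T|)$ neighbors in $S$.
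\end{definition}

\begin{theorem}[Main result]
\label{thm:main}
Let $\epsilon>0$, let $(S,T)$ be cohesive with $|S|,|T|\le k$, and let $v\in S\cup T$. The deterministic algorithm $\Local_\epsilon(G,v,k)$ (Algorithm~\ref{alg:local}) outputs nonempty sets $X\subseteq L$ and $Y\subseteq R$ such that:
\begin{enumerate}[label=(\roman*),nolistsep]
\item \emph{Locality and complexity:} $|X|+|Y|=O_\epsilon(k^{2+\epsilon})$, and both the number of neighbor queries and the running time are $O_\epsilon(k^{2+\epsilon}\min\{\Delta,k^2\})$.
\item \emph{Constant-factor approximation:} $d(X,Y)\ge\frac1{15}\,\frac{\epsilon}{1+\epsilon}\,d(S,T)$.
\end{enumerate}
\end{theorem}

Theorem~1.2 of \citet{KLLW2026} gives, for their algorithm, the same output size, $O_\epsilon(k^{2+\epsilon}\min\{\Delta\log_2^2(2k),k^2\})$ queries, time $\widetilde O_\epsilon(k^{2+\epsilon}\min\{\Delta,k^2\})$, and the constant $\sqrt3/(16\sqrt{\mathrm e})=1/15.23\ldots$ in place of $1/15$. Thus Theorem~\ref{thm:main} provides every one of their guarantees, with a different algorithm. The quantitative differences are minor; in particular, our logarithms are simply absorbed into $k^\epsilon$. The proof uses no outside results.

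\subsection{Our technique}
\label{sec:techniques}

\paragraph{Exploring first.}
The algorithm of \citet{KLLW2026} maintains a vector, and in every step it must either certify a bound on the weak-$\ell_p$ norm of the next vector or produce a dense pair. This calls for a peeling pass that selects the edges used in the multiplication, an interpolation inequality, a norm test followed by a sweep, and an account of the mass lost to pruning. We separate the two tasks. We first collect a set $W$ of $O_\epsilon(k^{2+\epsilon})$ vertices without evaluating any density, and only afterwards look for a dense pair in the induced subgraph $G[W]$. The analysis may then use the maximum density $\sigma$ of $G[W]$, which bounds the number of edges between \emph{any} two explored sets. This includes their intersections with the target, which the algorithm cannot identify.

\paragraph{Greedy selection.}
Suppose for now that $|S|=|T|$. In round $j$, we choose the $4^j$ vertices of highest \emph{score} on each side. A vertex chosen in round $j$ adds $q^j$ to the score of each of its neighbors, where $q=(1+\delta)/2$ for a small $\delta>0$. The sets chosen in rounds $i<j$ have at most $\sigma2^{i+j}$ edges between them. The average score of the vertices chosen in round $j$ is therefore at most $\sigma\sum_{i<j}q^i2^{i-j}\le\sigma q^j/\delta$. A vertex that is passed over has no higher score than this average.

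\paragraph{Caught and missed edges.}
Consider a target edge with one end chosen in round $i$. If its other end is chosen in round $i+1$, the edge is \emph{caught} inside $G[W]$, where the density is at most $\sigma$. Otherwise it is \emph{missed}, and it contributes to the score of a vertex that was passed over. Both kinds of edges are scarce when $\sigma$ is small, whereas cohesiveness supplies many target edges at every chosen target vertex. Summing over the rounds gives $d(S,T)=O(\sigma/\delta)$, provided that we continue until $q^j$ is small compared with $1/k$. By then we have explored $k^{2+O(\delta)}$ vertices. For unbalanced targets, we guess the ratio $|T|/|S|$ and scale the number of vertices chosen in $R$ by it.

\subsection{Related Work}

The closest work is \citet{KLLW2026}, and we keep several of its ideas: an exponent slightly above two turns a sum over scales into a geometric series, a long adjacency list already yields a dense star, and progress is measured by a weighted mass on the target. That paper also proves that constant ratio is incompatible with output size $o(k^2)$ when the number of queries depends only on $k$. We do not revisit its lower bounds. \citet{Liu2026} improves the approximation ratio and output size of Andersen's algorithm, but does not obtain a constant ratio in general.

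Exploration with geometrically growing supports goes back to \citet{Andersen2010}. Choosing the vertices with the most neighbors in a given set is a familiar step, found in maximum-adjacency orderings \citep{NagamochiIbaraki1992} and in algorithms for Densest $k$-Subgraph \citep{FeigeKortsarzPeleg2001}. Keeping a prescribed number of top coordinates is the rule of the truncated power method \citep{YuanZhang2013}, and our discounted sum over rounds resembles personalized PageRank \citep{AndersenChungLang2006}. The final peeling step and its analysis are due to \citet{Charikar2000}. Our contribution is the particular exploration rule and its analysis in Lemma~\ref{lem:score} and Proposition~\ref{prop:explore}.

\section{The local algorithm and its analysis}
\label{sec:analysis}

By exchanging the names of the sides, we may assume that $v\in L$. The target is cohesive, so $v$ has a neighbor. Powers of two may have negative exponents, and every positive number is within a factor $\sqrt2$ of one of them. We use the parameters
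\begin{equation}
\label{eq:parameters}
\delta:=\frac{2\epsilon}{3(2+\epsilon)},\qquad
q:=\frac{1+\delta}2,\qquad
p:=\frac2{1-\log_2(1+\delta)} .
\end{equation}
Then $1/2<q<5/6$ and $q^p=1/4$. Since $0<\log_2(1+\delta)<3\delta/2=\epsilon/(2+\epsilon)$, we have $2<p<2+\epsilon$.

\subsection{Greedy exploration}
\label{sec:exploration}

Given a guess $\rho\in[1/(2k),2k]$ for $|T|/|S|$, the procedure $\Explore$ in Algorithm~\ref{alg:local} chooses sets $X_j\subseteq L$ and $Y_j\subseteq R$ for $j=0,\ldots,J$, starting from $X_0=\{v\}$ and $Y_0=\varnothing$. The \emph{scores} in round $j$ are
\begin{equation}
\label{eq:score}
s_j(w):=\sum_{i<j}q^i\,e(X_i,w)\quad(w\in R),\qquad
s_j(u):=\sum_{i<j}q^i\,e(u,Y_i)\quad(u\in L).
\end{equation}
For a side $U\in\{L,R\}$ and a real $m>0$, list the vertices of $U$ with positive score $s_j$ in nonincreasing order of score, breaking ties by identifier. Let $\Top_j(U,m)$ consist of the first $\lfloor m\rfloor$ of them, or all of them if there are fewer. Round $j$ chooses $X_j=\Top_j(L,4^j)$ and $Y_j=\Top_j(R,\rho4^j)$. A vertex may be chosen in many rounds. The explored set $W$ receives the chosen vertices together with the runner-up on each side, which takes care of rounding when $\rho4^j$ is not an integer.

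\begin{algorithm}[t]
\caption{Local approximation by greedy exploration, for a non-isolated $v\in L$}
\label{alg:local}
\begin{algorithmic}[1]\small
\Statex \textbf{$\Local_\epsilon(G,v,k)$}
\For{each power of two $\rho\in[1/(2k),2k]$}
  \State $W\gets\Explore(G,v,k,\rho)$
  \State Record the pair returned by $\Peel(G[W])$. \Comment{Lemma~\ref{lem:peel}}
\EndFor
\State \Return the densest recorded pair
\Statex
\Statex \textbf{$\Explore(G,v,k,\rho)$}
\State Let $J$ be the least integer with $(1+\rho)4^J\ge(900k)^p$.
\State $X_0\gets\{v\}$,\quad $Y_0\gets\varnothing$,\quad $W\gets\{v\}$
\For{$j=1,\ldots,J$}
  \State $X_j\gets\Top_j(L,4^j)$,\quad $Y_j\gets\Top_j(R,\rho4^j)$
  \State $W\gets W\cup\Top_j(L,4^j+1)\cup\Top_j(R,\rho4^j+1)$
\EndFor
\State \Return $W$
\Statex
\Statex \emph{Reading rule.} When a vertex enters $W$, read its adjacency list. As soon as one list yields $k^2$ neighbors, stop the whole algorithm and output this star.
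\end{algorithmic}
\end{algorithm}

Until Section~\ref{sec:guarantees}, we fix a run of $\Explore$ in which no star is output. All adjacency lists of $W$ are then read in full, so the scores and $G[W]$ are known to the algorithm. We have $J\ge1$ because $1+\rho\le3k$, and the first round adds a neighbor of $v$ to $W$. Let $\sigma$ be the maximum density of a pair in $G[W]$, so that
\begin{equation}
\label{eq:sigma}
e(P,Q)\le\sigma\sqrt{|P||Q|}\qquad\text{for all }P\subseteq W\cap L,\ Q\subseteq W\cap R .
\end{equation}

\begin{lemma}[Vertices that are passed over have low scores]
\label{lem:score}
For $1\le j\le J$, $w\in R\setminus Y_j$ and $u\in L\setminus X_j$,
\[
s_j(w)\le\frac{\sigma q^j}{\delta\sqrt\rho},\qquad
s_j(u)\le\frac{\sigma q^j\sqrt\rho}{\delta}.
\]
\end{lemma}

\begin{proof}
We may assume that $s_j(w)>0$. As $w$ was not chosen, the set $Q:=\Top_j(R,\rho4^j+1)\subseteq W$ has more than $\rho4^j$ vertices, each with score at least $s_j(w)$. Averaging over $Q$, and using \eqref{eq:sigma} and $|X_i|\le4^i$, we get
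\[
s_j(w)\le\sum_{i<j}q^i\,\frac{e(X_i,Q)}{|Q|}
\le\sigma\sum_{i<j}q^i\sqrt{\frac{4^i}{\rho4^j}}
=\frac{\sigma q^j}{\sqrt\rho}\sum_{i<j}(1+\delta)^{i-j}
\le\frac{\sigma q^j}{\delta\sqrt\rho}.
\]
For $u$, average over $\Top_j(L,4^j+1)$ in the same way and use $|Y_i|\le\rho4^i$.
\end{proof}

\subsection{Counting the target edges}
\label{sec:counting}

\begin{proposition}[The explored subgraph contains a dense pair]
\label{prop:explore}
Let $(S,T)$ be cohesive with $|S|,|T|\le k$ and $v\in S$. If $\rho$ is within a factor $\sqrt2$ of $|T|/|S|$, then
\[
d(S,T)\le7.3\,(1+1/\epsilon)\,\sigma .
\]
\end{proposition}

\begin{proof}
For the analysis, put $X_j:=L$ and $Y_j:=R$ for all $j>J$. We record the fraction of each target side that is chosen in each round, and the discounted totals:
\[
\alpha_j:=\frac{|X_j\cap S|}{|S|},\qquad
\beta_j:=\frac{|Y_j\cap T|}{|T|},\qquad
A:=\sum_{j\ge0}q^j\alpha_j,\qquad
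B:=\sum_{j\ge0}q^j\beta_j .
\]
Let $M:=\max\{A,B\}$. Since $v\in S$, we have $M\ge\alpha_0=1/|S|$. The choice of $J$ gives $q^J=4^{-J/p}\le(1+\rho)/(900k)$, and $(1+\rho)|S|\le|S|+\sqrt2|T|\le3k$. Hence
\begin{equation}
\label{eq:tail}
\sum_{j\ge J}q^j\le6q^J\le\frac1{50|S|}\le\frac M{50}.
\end{equation}
The rest of the argument is symmetric under exchanging the two sides and replacing $\rho$ by $1/\rho$ in the bounds of Lemma~\ref{lem:score}. We may therefore assume that $M=A$. We estimate
\[
Z:=\sum_{0\le i<J}q^i\,e(X_i\cap S,T)
\]
in two ways. By cohesiveness, $e(X_i\cap S,T)\ge\alpha_i\,e(S,T)/2$, so \eqref{eq:tail} gives
\begin{equation}
\label{eq:lower}
Z\ge0.49\,M\,e(S,T).
\end{equation}
For an upper bound, call an edge in the $i$th term of $Z$ \emph{caught} if its end in $T$ belongs to $Y_{i+1}$, and \emph{missed} otherwise.

\smallskip
\emph{Caught edges.} For $i<J$, both $X_i$ and $Y_{i+1}$ lie in $W$. By \eqref{eq:sigma} and Cauchy--Schwarz, the caught edges contribute at most
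\begin{equation}
\label{eq:caught}
\sigma\sqrt{|S||T|}\sum_{0\le i<J}q^i\sqrt{\alpha_i\beta_{i+1}}
\le\sigma\sqrt{|S||T|}\sqrt{AB/q}
\le\sqrt2\,\sigma M\sqrt{|S||T|}.
\end{equation}

\emph{Missed edges.} Let $w\in T$ be an end of some missed edge, and let $j\in\{1,\ldots,J\}$ be the last round with $w\notin Y_j$. Edges at $w$ can be missed only in terms with $i<j$, so together they contribute at most $s_j(w)$. Moreover, $w\in Y_t$ for every $t>j$, and $q^j\le\sum_{t>j}q^t$ because $q\ge1/2$. By Lemma~\ref{lem:score},
\[
s_j(w)\le\frac{\sigma q^j}{\delta\sqrt\rho}\le\frac{\sigma}{\delta\sqrt\rho}\sum_{t:\,w\in Y_t}q^t .
\]
Summed over all $w\in T$, the last sum equals $|T|B$. Since $\rho\ge|T|/(\sqrt2|S|)$, the missed edges contribute at most
\begin{equation}
\label{eq:missed}
\frac{\sigma|T|B}{\delta\sqrt\rho}\le\frac{2^{1/4}}{\delta}\,\sigma M\sqrt{|S||T|}.
\end{equation}

Compare \eqref{eq:lower} with the sum of \eqref{eq:caught} and \eqref{eq:missed}, and divide by $M\sqrt{|S||T|}$. As $1/\delta=3/2+3/\epsilon$ and $2^{1/4}<1.19$,
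\[
0.49\,d(S,T)\le\Bigl(\sqrt2+\frac{2^{1/4}}\delta\Bigr)\sigma
\le1.19\Bigl(\frac32+\frac1\delta\Bigr)\sigma
=3.57\,(1+1/\epsilon)\,\sigma .
\]
The claim follows because $3.57/0.49<7.3$.
\end{proof}

\subsection{The algorithm and its guarantees}
\label{sec:guarantees}

To extract a dense pair from $G[W]$, we use Charikar's greedy algorithm, trying only powers of two as side ratios. Appendix~\ref{app:peel} recalls the algorithm and its proof.

\begin{lemma}[Greedy peeling; after \citealp{Charikar2000}]
\label{lem:peel}
Given a bipartite graph $H$ with $n$ vertices, $m\ge1$ edges and maximum density $\sigma$, a deterministic procedure $\Peel(H)$ finds a pair of density at least $\sigma/2.04$ in time $O((n+m)\log_2^2n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Constant approximation.} If the algorithm outputs a star, its density is $k\ge\sqrt{|S||T|}\ge d(S,T)$. Otherwise, since $|T|/|S|\in[1/k,k]$, one of the guesses $\rho$ is within a factor $\sqrt2$ of $|T|/|S|$. For this guess, Proposition~\ref{prop:explore} and Lemma~\ref{lem:peel} give a recorded pair of density at least $d(S,T)/(15(1+1/\epsilon))$, because $7.3\cdot2.04<15$. This proves (ii).

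\smallskip
\emph{Output size.} For every guess, the minimality of $J$ gives $(1+\rho)4^J<4(900k)^p$. Thus $J=O_\epsilon(\log_2(2k))$ and
\begin{equation}
\label{eq:size}
|W|\le1+\sum_{j=1}^J\bigl((1+\rho)4^j+2\bigr)\le\frac73(1+\rho)4^J<10\,(900k)^p .
\end{equation}
The output is either a star on $k^2+1$ vertices or a pair inside one of the sets $W$.

\smallskip
\emph{Queries and running time.} As in \citet{KLLW2026}, queries and elementary operations on numbers and identifiers have unit cost. Let $D:=\min\{\Delta,k^2\}$. For one guess, the algorithm reads $|W|$ lists with at most $\min\{\Delta+1,k^2\}\le2D$ queries each, and so it sees $O(|W|D)$ vertices and edges. Only these vertices can have positive scores. Updating and sorting the scores takes time $O_\epsilon(|W|D\log_2(2k))$ in each of the $J$ rounds, and $\Peel$ takes time $O_\epsilon(|W|D\log_2^2(2k))$. There are $O(\log_2(2k))$ guesses, so by \eqref{eq:size} the total cost is $O_\epsilon(k^pD\log_2^3(2k))$. This is $O_\epsilon(k^{2+\epsilon}D)$, since $p<2+\epsilon$ and $p$ depends only on $\epsilon$. This proves (i).
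\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Greedy exploration reduces the local bipartite densest subgraph problem to $O(\log_2(2k))$ instances of the global problem, each on $O_\epsilon(k^{2+\epsilon})$ vertices, at a loss of $O(1+1/\epsilon)$ in density. The dependence on $\epsilon$ in the ratio comes from the single geometric series in Lemma~\ref{lem:score}. Taking $\epsilon=1/\log_2(2k)$ in \eqref{eq:size} gives output size $O(k^2)$ with ratio $O(\log_2(2k))$, a trade-off also obtained by \citet{KLLW2026}. Our argument does not settle their question of whether a constant ratio can be achieved with output size $O(k^2)$.

\appendix

\section{Greedy peeling}
\label{app:peel}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
For each power of two $\theta\in[1/(2n),2n]$, start from $H$ and repeatedly delete a vertex of minimum \emph{key}. The key of a left vertex is its current degree, and the key of a right vertex is $\theta$ times its current degree. $\Peel$ returns the densest pair of nonempty remaining sides that occurs in any of these runs. With a heap, each of the $O(\log_2n)$ runs takes time $O((n+m)\log_2n)$.

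Let $(X^*,Y^*)$ have density $\sigma$, and consider a run in which $r:=\theta|X^*|/|Y^*|$ lies in $[1/\sqrt2,\sqrt2]$. Let $\mu$ be the largest key of a vertex at the moment of its deletion. Then $\mu>0$, since $H$ has an edge. Just before that deletion, every remaining key is at least $\mu$. The remaining sides $X,Y$ are therefore nonempty, with $e(X,Y)\ge\mu|X|$ and $e(X,Y)\ge\mu|Y|/\theta$. Hence $d(X,Y)\ge\mu/\sqrt\theta$.

Now charge each edge between $X^*$ and $Y^*$ to the end that is deleted first. A left vertex is charged at most $\mu$ edges and a right vertex at most $\mu/\theta$, so
\[
\sigma\le\frac{\mu|X^*|+\mu|Y^*|/\theta}{\sqrt{|X^*||Y^*|}}
=\frac\mu{\sqrt\theta}\Bigl(\sqrt r+\frac1{\sqrt r}\Bigr)
\le\bigl(2^{1/4}+2^{-1/4}\bigr)\,d(X,Y)
<2.04\,d(X,Y).\qedhere
\]
\end{proof}

\end{document}
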